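\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmc}{\textsc{cmc}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Triunduloids from a Dirichlet problem]
{Triunduloids from a Dirichlet problem:\\ A short proof of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
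Gro\ss e-Brauckmann, Kusner and Sullivan classified the Alexandrov-embedded
constant mean curvature surfaces of genus zero with three ends by triples of
points on the sphere. We give a direct proof of their theorem. The height of such
a surface above its mirror plane is the least positive solution of a scalar
elliptic equation, posed on a spherical disk built explicitly from the triple.
Existence, uniqueness and continuous dependence all follow from this equation,
without gluing constructions or moduli space theory.
\end{abstract}
\maketitle

\section*{Introduction}

A surface in $\R^3$ that is critical for area at fixed volume has constant mean
curvature. We call it a \emph{\cmc\ surface} when this constant is~$1$. The basic
noncompact embedded examples are the \emph{unduloids} of Delaunay. They are
periodic surfaces of revolution, and each is determined by its \emph{necksize}
$n\in(0,\pi]$, the length of its shortest parallel circles.

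Gro\ss e-Brauckmann, Kusner and Sullivan~\cite{gks} determined all examples of
the next simplest topological type. Their existence proof is indirect, and
draws on several deep theories. Here we construct each surface directly from its
classifying data.

\begin{definition}
A \emph{triunduloid} is a proper \cmc\ immersion $f$ of a sphere with three
labeled punctures which is \emph{Alexandrov-embedded}. This means that the ends
are embedded, that the sphere bounds a compact three-manifold $W$ such that $f$
extends to a proper immersion of $W$ minus the punctures, and that the mean
curvature normal points into~$W$.
\end{definition}

Like~\cite{gks}, we start from the following theorem of Korevaar, Kusner and
Solomon, which builds on work of Meeks~\cite{mee}. It is needed even to define the
necksizes of a triunduloid.

\begin{theorem}[\cite{kks}]\label{th:kks}
Each end of a triunduloid $M$ converges exponentially, with all derivatives, to
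an end of an unduloid. Moreover, $M$ has a mirror plane $P$ containing the three
asymptotic axes. The complement of $P$ in $M$ has two components, which the
reflection exchanges, and the normal of $M$ is parallel to $P$ precisely
along $M\cap P$.
\end{theorem}

\begin{definition}
Let $\M$ be the space of triunduloids, up to label-preserving reparametrization
and orientation-preserving isometries of $\R^3$. A sequence converges in $\M$ if
suitable representatives converge in Hausdorff distance on compact sets,
respecting the labels. Let $\T$ be the space of ordered triples of distinct
points in the unit sphere $\Sph^2$, up to rotation.
\end{definition}

Subsets of $\R^3$ carry no labels, so to be definite we say that the labels are
respected if the outward direction of the $i$th axis converges for each~$i$. We
will see in Section~\ref{se:cont} that this convention does nothing more than
exclude a permutation of the ends. Since the M\"obius group acts simply
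transitively on triples, $\T$ is homeomorphic to hyperbolic space, an open
three-ball.

\begin{maintheorem}[\cite{gks}]
There is a homeomorphism $\Psi\colon\M\to\T$ such that, for every triunduloid
$M$, the three spherical distances in the triple $\Psi(M)$ are the asymptotic
necksizes of~$M$.
\end{maintheorem}

\subsection*{Outline of the proof}
Make the mirror plane horizontal. On the upper half of a triunduloid let $g$ be
the induced metric, $h$ the height, and $w$ the downward component of the normal.
In Section~\ref{se:height} we show that $\sigma=w^2g+dh^2$ has constant
curvature~$4$, and that with respect to this metric
$$\dv\frac{\nabla h}{\sqrt{1-|\nabla h|^2}}=-2 .$$
Conversely, every solution comes from a \cmc\ surface. On any disk of
curvature~$4$ the equation has a least positive solution, which is a limit of
solutions with zero boundary values.

For a triunduloid the metric $\sigma$ depends only on a triple, and this defines
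$\Psi$ (Section~\ref{se:class}). Harnack's inequality shows that $h$ is the least
solution, so $\Psi$ is injective (Section~\ref{se:inj}). For an arbitrary triple,
a radial barrier shows that the surface given by the least solution has bounded
curvature. It therefore extends by reflection, and the result is a triunduloid
(Section~\ref{se:surj}). There is no period problem, because the height itself is
our unknown. The same estimates give continuity in both directions
(Section~\ref{se:cont}).

Besides Theorem~\ref{th:kks}, the analytic input consists of textbook elliptic
theory~\cite{gt} and the interior curvature estimate for stable surfaces
(Theorem~\ref{th:stable}). No result of~\cite{gks} is assumed.

\subsection*{Related work}
The proof in~\cite{gks}, like its extension to more ends in~\cite{gks2}, is a
continuity method. Properness of $\Psi$ comes from the enclosure theorem and area
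bounds of~\cite{kk}, together with a blow-up analysis. Surjectivity uses the
real-analytic structure of the moduli space~\cite{kmp}, a nondegenerate example
obtained by gluing~\cite{mp,mr}, and the topology of real-analytic varieties.
All triunduloids were later shown to be nondegenerate~\cite{gkkrs}. This makes the
last ingredient unnecessary, but a continuity method still requires properness, the
theory of~\cite{kmp}, and a first example. We need none of these.

Several of our tools are borrowed, although we prove what we use. The classifying
map, the first-order form of Lawson's cousin construction~\cite{law}, and the
decomposition of $\sigma$ into slit spheres are due to~\cite{gks}.
Lemma~\ref{le:model} follows their combinatorial argument, with round triangles in
place of geodesic ones to avoid degenerate cases. A M\"obius-invariant
decomposition is suggested in~\cite{gks2}, and the underlying Riemann surfaces go
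back to Nevanlinna~\cite{nev}. Our equation describes spacelike \cmc\ graphs in
a Lorentzian product. Its relation to the minimal cousin is a case of the twin
correspondence of Lee and Manzano~\cite{lee,lm}, which generalizes a duality of
Calabi. Dirichlet problems of this type were studied in much greater generality
in~\cite{bs,ger}. The subharmonic function $h-w$ comes from the classical height
estimate for \cmc\ graphs~\cite{ser,mee}.

The closest precedent for our strategy is Mazet's construction~\cite{maz} of the
minimal surfaces of Cos\'{\i}n and Ros~\cite{cr} from a Dirichlet problem on
immersed planar domains. What we believe to be new is the characterization of
triunduloids by least solutions, together with the boundary estimate of
Proposition~\ref{pr:curv}, which turns a least solution into a complete surface.

\section{The height equation}\label{se:height}

\subsection{Conjugate cousins and spherical metrics}
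Identify $\R^3$ with the imaginary quaternions, with $\qk$ pointing upward. A
\emph{horizontal isometry} is an isometry of $\R^3$ that preserves heights. Let $f$
be a \cmc\ immersion with induced metric $g$, mean curvature normal $\nu$ and
shape operator $A$. We orient the surface by $\nu$ and write $J$ for rotation by a
right angle. In oriented conformal coordinates the \cmc\ condition reads
$f_{xx}+f_{yy}=2f_x\times f_y$. The functions $h:=\langle f,\qk\rangle$ and
$w:=-\langle\nu,\qk\rangle$ satisfy the standard identities
\begin{equation}\label{eq:basic}
|\nabla h|^2=1-w^2,\qquad \nabla w=A\nabla h,\qquad
\Delta_g h=-2w,\qquad \Delta_g w=-|A|^2w .
\end{equation}
We put
\begin{equation}\label{eq:sigma}
\sigma:=w^2g+dh^2=g-(dh\circ J)^2\le g .
\end{equation}

The form $\alpha:=df\circ J=f_y\,dx-f_x\,dy$ satisfies
$d\alpha+\alpha\wedge\alpha=0$; this is the \cmc\ condition again. On a simply
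connected surface there is therefore a map $q$ to the unit quaternions with
$q^{-1}dq=\alpha$, the \emph{conjugate cousin}. Its Hopf projection
$\phi:=q\qk q^{-1}\in\Sph^2$ satisfies
\begin{equation}\label{eq:hopf}
d\phi=2q(\alpha\times\qk)q^{-1},\qquad
\tfrac14|d\phi|^2=|\alpha|^2-\langle\alpha,\qk\rangle^2=\sigma .
\end{equation}

\begin{definition}
A \emph{multigraph} is a \cmc\ immersion of an open disk with $w>0$. A
\emph{spherical disk} is an open disk $D$ with a metric $\sigma$ of constant
curvature~$4$. Equivalently, $\sigma=\frac14|d\phi|^2$ for an immersion
$\phi\colon D\to\Sph^2$, the \emph{developing map}, which is unique up to
$\mathsf O(3)$.
\end{definition}

\begin{proposition}\label{pr:dict}
The metric $\sigma$ makes any multigraph a spherical disk. With respect to
$\sigma$ we have $w=\sqrt{1-|\nabla h|^2}$ and
\begin{equation}\label{eq:main}
\dv\frac{\nabla h}{\sqrt{1-|\nabla h|^2}}=-2,\qquad |\nabla h|<1 .
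\end{equation}
Conversely, every solution $h$ of~\eqref{eq:main} on a spherical disk $(D,\sigma)$
arises in this way from a multigraph, which is unique up to horizontal isometry.
\end{proposition}

\begin{proof}
In a $g$-orthonormal frame $e_1,e_2$ with $dh(e_2)=0$ we have
$\sigma=\operatorname{diag}(1,w^2)$. So $\sigma$ is a metric, and it is spherical
by~\eqref{eq:hopf}. The gradient of $h$ is the same vector, of the same length, in
both metrics, and the area forms are related by $dA_\sigma=w\,dA_g$. Hence
$\dv_\sigma(\nabla h/w)=w^{-1}\Delta_gh=-2$.

Conversely, given $\sigma$ and $h$, define $w:=\sqrt{1-|\nabla h|^2}$ and
$g:=w^{-2}(\sigma-dh^2)$. Then~\eqref{eq:sigma} holds, and the same computation
turns~\eqref{eq:main} into $\Delta_gh=-2w$, that is, $d(dh\circ J)=2\,dA_\sigma$.
Lift the developing map, writing $\phi=q_0\qk q_0^{-1}$, and let
$q_0^{-1}dq_0=a\qi+b\qj+c\qk$. Then $\sigma=a^2+b^2$ and $dc=-2a\wedge b$. Orient
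$D$ so that $dA_\sigma=-a\wedge b$. The form $dh\circ J-c$ is closed, so it equals
some $d\theta$. For $q:=q_0e^{\theta\qk}$ the form $\alpha:=q^{-1}dq$ has vertical
component $dh\circ J$, and thus $|\alpha|^2=g$.

Write $\alpha=X\,dx+Y\,dy$ in oriented conformal coordinates for $g$. Then
$$|X|=|Y|,\qquad X\perp Y,\qquad X_y-Y_x=2X\times Y,\qquad
\langle X\times Y,\qk\rangle<0 .$$
The first three relations show that $X_x+Y_y$ is orthogonal to $X$ and $Y$. Its
vertical component is $h_{yx}-h_{xy}=0$, so by the fourth relation it vanishes.
Thus $-Y\,dx+X\,dy$ is closed. It has a primitive $f$ with height $h$ and metric $g$,
and the last two relations say that $f$ is a multigraph.

Finally, the horizontal part of $f$ is a local isometry from $(D,g-dh^2)$ to the
plane, and this determines it up to an isometry of the plane.
\end{proof}

\subsection{The least solution}
The difference $u$ of two solutions of~\eqref{eq:main} satisfies a linear equation
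$\dv(a\nabla u)=0$, which is uniformly elliptic wherever both functions $w$ are
bounded away from zero. In particular, the comparison principle holds. A positive
lower bound on $w$ also gives bounds on all derivatives of $h$, in the interior
and up to a smooth boundary on which $h=0$; see~\cite[Chaps.~6 and~13]{gt}.

In polar coordinates $\sigma=dr^2+\frac14\sin^2(2r)\,d\theta^2$, so a function
$b(r)$ is a solution exactly when
\begin{equation}\label{eq:radial}
\frac{b'}{\sqrt{1-b'^2}}=\frac{\beta+\cos2r}{\sin 2r}
\end{equation}
for a constant $\beta$. Taking $\beta=-1$ gives the solution $\cos r-\cos R$ with
zero boundary values on a round disk of radius $R<\pi/2$.

Let $\hat D$ be the metric completion of a spherical disk $D$, and let $\rho(x)$
be the distance from $x$ to $\hat D\setminus D$. Then $\rho\le\pi/2$, since
otherwise the geodesics from $x$ would fill out a closed sphere in $D$. The ball
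of radius $\rho(x)$ about $x$ is a round disk, and one of its radii ends in
$\hat D\setminus D$.

\begin{theorem}\label{th:least}
On every spherical disk $D$, equation~\eqref{eq:main} has a least positive
solution $h=h_D$. It satisfies
\begin{equation}\label{eq:bounds}
1-\cos\rho\le h\le\rho,\qquad h\le w .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Omega\subset D$ be a smooth closed disk, and suppose that $h$ is a solution
on $\Omega$ vanishing on $\partial\Omega$. It is positive in the interior. On the
corresponding multigraph, \eqref{eq:basic} gives
$\Delta_g(h-w)=(|A|^2-2)w\ge0$, and so
\begin{equation}\label{eq:P}
w\ge h+\min_{\partial\Omega}w .
\end{equation}
In particular $|\nabla h|^2\le1-h^2$. Therefore $h\le\arcsin h\le s$, where $s$
is the $\sigma$-distance to $\partial\Omega$.

Choose $s_0\in(0,1)$ and $\Lambda$ such that $s$ is smooth with
$|\Delta_\sigma s|\le\Lambda$ on the collar $\{s\le s_0\}$. Define $\psi(s)$ by
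$$\psi(0)=0,\qquad \psi'/\sqrt{1-\psi'^2}=Ne^{-(\Lambda+1)s}.$$
For this function the left side of~\eqref{eq:main} is at most
$-Ne^{-(\Lambda+1)s_0}$ on the collar, and $\psi(s_0)\to s_0$ as $N\to\infty$. Fix
$N$ so large that $\psi(s)$ is a supersolution and $\psi(s_0)>\sin s_0$. Then
$0\le h\le\psi(s)$ on the collar. It follows that $w\ge(1+N^2)^{-1/2}$ on
$\partial\Omega$, and by~\eqref{eq:P} on all of~$\Omega$.

Now join $\Omega$ to a small round disk by a smooth isotopy $\Omega_t$. The set of
$t$ for which a solution with zero boundary values exists is nonempty. It is
closed by the estimate just proved. It is open by the implicit function theorem,
since the linearized operator has the form $\dv(a\nabla\,\cdot\,)$. So a solution
exists on every~$\Omega$.

Exhaust $D$ by such disks. By comparison the solutions increase, and they lie
below every positive solution on $D$. They satisfy $h\le\min(\rho,w)$, so $w$ is
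locally bounded away from zero, and they converge smoothly to the least positive
solution. Comparison with $\cos r-\cos R$ on round disks gives the lower bound
in~\eqref{eq:bounds}.
\end{proof}

\section{The classifying map}\label{se:class}

\subsection{Spherical disks with two or three vertices}
We say that a spherical disk $D$ has \emph{vertices} $v_1,\dots,v_k$ if
$\hat D\setminus D$ consists of these points and their images $p_i=\phi(v_i)$ are
distinct. Then smooth paths in $\Sph^2$ that avoid the $p_i$ can be lifted to $D$,
so $\phi$ is a covering over the complement of the~$p_i$.

If $k=2$, then $D$ is the universal cover $L$ of $\Sph^2\setminus\{p_1,p_2\}$.
Indeed, if a point of $D$ developed to $p_1$ or $p_2$, the generating loop would
have a closed lift. Then $\phi$ would be injective, leaving at most one
vertex. Up to isometry, $L$ depends only on the distance from $p_1$ to~$p_2$.

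Given a triple $T=(p_1,p_2,p_3)$, consider the circle through $p_1,p_2,p_3$,
oriented in this order. It bounds a round disk $B^+$ on its left and a round disk
$B^-$ on its right. We regard both as triangles with corners $p_i$. Gluing them
along the two sides through $p_3$ gives a sphere \emph{slit} along the side
$p_1p_2$. The cover $L$ is a doubly infinite chain of these slit spheres, and we
call half of the chain a \emph{ray}.

\begin{definition}
The spherical disk $D(T)$ consists of a \emph{central triangle} $B^+$, without its
corners, continued across each of its three sides by a ray. It has three vertices
$v_i$, which develop to the~$p_i$.
\end{definition}

\begin{lemma}\label{le:model}
Every spherical disk $D$ with three labeled vertices is isometric, preserving
labels, to $D(T)$ for exactly one $T\in\T$.
\end{lemma}

\begin{proof}
The lifts of $B^\pm$ tile $D$. The corner of a tile over $p_i$ is either a point
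of $D$ or the vertex $v_i$; call it \emph{finite} or \emph{ideal} accordingly.
Exactly two tiles meet at a finite corner, and together they form a slit sphere.
A small punctured ball $V_i$ about $v_i$ is a connected component of the preimage
of a punctured disk about $p_i$. The tiles that meet $V_i$ are those with
corner~$v_i$.

Suppose that every tile has a finite corner, and consider two adjacent tiles. If
their common side has a finite endpoint, they share all three corners. If not,
both have their third corner finite. In either case their finite corners lie over
the same points. By connectedness this holds for all tiles, so some $v_i$ is not a
corner of any tile, which is absurd. Hence there is a tile $B_0$ with three ideal
corners.

The side of $B_0$ from $v_1$ to $v_2$ is a properly embedded line, so it
separates $D$. The connected set $V_3$ lies on the same side as $B_0$. Every tile
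on the other side therefore has a finite corner over $p_3$. The first two such
tiles form a slit sphere, whose remaining side is again a separating line from
$v_1$ to $v_2$. Continuing in this way we find a ray. The same holds for the other
sides of $B_0$, and by connectedness there are no further tiles.

Thus $B_0$ is the only tile with three ideal corners. The requirement that it
develop onto $B^+$ determines $\phi$ up to rotation. This determines $T\in\T$,
and $D=D(T)$.
\end{proof}

\subsection{The metric on a half-triunduloid}
Let $M$ be a triunduloid, placed so that the plane $P$ of Theorem~\ref{th:kks} is
$\{h=0\}$. The fixed set of the reflection, together with the punctures, is a
closed one-manifold that cuts the sphere into two pieces. So it is a circle, and
the upper half $M^+=\{h>0\}$ is a disk bounded by three \emph{mirror curves}. We
write $\Gamma_i$ for the one opposite the $i$th end. The function $w$ does not
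vanish on $M^+$, and the ends show that it is positive, so $M^+$ is a multigraph.
Likewise an unduloid with axis in $P$ has an upper half, with two mirror curves.

Any sequence in the closure of $M^+$ has a subsequence that converges either in
$M$ or, after translation, to a point of an unduloid. This has two consequences:
\begin{enumerate}
\item[(i)] $w$ is bounded away from zero on each set $\{h\ge\eps\}$, $\eps>0$;
\item[(ii)] as $h\to0$, the $g$-distance to the mirror curves tends to zero
uniformly.
\end{enumerate}

\begin{proposition}\label{pr:vertices}
If $M$ is a triunduloid or an unduloid, then $(M^+,\sigma)$ has one vertex for
each mirror curve, and $h\le\rho$. The two vertices adjacent to an end develop to
points whose distance in $\Sph^2$ is the necksize of that end.
\end{proposition}

\begin{proof}
On a mirror curve $w=h=0$, so by~\eqref{eq:sigma} the curve has $\sigma$-length
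zero. It defines a single point of the completion, at which $h\to0$. Since
$|\nabla h|<1$, the height converges along any $\sigma$-Cauchy sequence. If the
limit is positive, the sequence converges in $M^+$, by (i) and $\sigma\ge w^2g$.
If the limit is zero, then by (ii) the sequence converges to one of the points
just found. So these form the completion boundary, and $h\le\rho$.

Along the upper half of a neck of an unduloid, $\alpha=df\circ J$ takes the unit
tangent to a constant horizontal unit vector $e$, parallel to the axis. Hence
$q(s)=q(0)\exp(se)$, and $\phi=q\qk q^{-1}$ moves along a great circle with
speed~$2$. The semicircle has length $n/2\le\pi/2$, so its endpoints develop to
points at distance~$n$. An end of a triunduloid contains arcs that join its two
mirror curves and converge, after translation, to such a semicircle. The
solutions of $dq=q\alpha$ along these arcs converge up to left multiplication.
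The distance between the developed endpoints is the same for all the arcs, so it
equals~$n$. In particular the developed points are distinct.
\end{proof}

We also need forces~\cite{kks}. On a \cmc\ surface the form $df\circ J+f\times df$
is closed. Its integral over a loop, the \emph{force}, depends only on the
homology class and is unchanged by translation. For the neck of an unduloid the
force points along the axis and has length $\mu(n)=n-n^2/2\pi$. Thus the outward
axis directions $a_i$ of a triunduloid satisfy $\sum\mu(n_i)a_i=0$.

\begin{lemma}\label{le:plane}
No two axes of a triunduloid $M$ are parallel. Consequently, $P$ is the only
plane of symmetry from which $M$ stays at bounded distance.
\end{lemma}

\begin{proof}
If two axes are parallel then all three are, and after relabeling
$\mu(n_1)=\mu(n_2)+\mu(n_3)$. Proposition~\ref{pr:vertices} gives
$n_1\le n_2+n_3$. If $n_2+n_3\le\pi$, then
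$\mu(n_1)\le\mu(n_2+n_3)<\mu(n_2)+\mu(n_3)$. Otherwise
$\mu(n_1)\le\pi/2<(n_2+n_3)/2\le\mu(n_2)+\mu(n_3)$. Both cases are impossible. So
the axes span $P$, and any plane as in the statement is parallel to $P$. Two
such planes would make $M$ vertically periodic.
\end{proof}

\begin{definition}
For a triunduloid $M$, let $\Psi(M)\in\T$ be the triple for which $(M^+,\sigma)$
is isometric to $D(\Psi(M))$, with $\Gamma_i$ corresponding to~$v_i$.
\end{definition}

The two halves of $M$ carry the same metric $\sigma$, so Lemmas~\ref{le:model}
and~\ref{le:plane} show that $\Psi$ is well defined on $\M$.
Proposition~\ref{pr:vertices} proves the claim about necksizes in the Main
Theorem. By~\eqref{eq:hopf}, $\Psi$ is the map of~\cite{gks}, up to conventions
for labels and orientation.

\section{Injectivity}\label{se:inj}

The following criterion identifies the least solution without any information
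about its behavior along the rays.

\begin{theorem}\label{th:unique}
Let $h$ be a positive solution of~\eqref{eq:main} on a spherical disk $D$. If
$h\le\rho$, and $w$ is bounded away from zero on each set $\{h\ge\eps\}$, then
$h=h_D$.
\end{theorem}

\begin{proof}
Let $u:=h-h_D\ge0$, and suppose that $\kappa:=\sup u$ is positive. We have
$h\ge h_D\ge1-\cos\rho$. So on $\{\rho\ge\kappa/4\}$ the functions $w$ of both
solutions are bounded away from zero, and there $\kappa-u$ is a nonnegative
solution of a uniformly elliptic equation in divergence form.

Given $\eps<\kappa/2$, choose $x$ with $\kappa-u(x)<\eps$. Then
$\rho(x)\ge u(x)>\kappa/2$. Follow a shortest segment from $x$ toward
$\hat D\setminus D$, as far as the point $y$ with $\rho(y)=\kappa/2$. This path has
length at most $\pi/2$, and the round disks of radius $\kappa/4$ centered on it lie
in $\{\rho\ge\kappa/4\}$. Harnack's inequality~\cite[Thm.~8.20]{gt}, applied along
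a chain of these disks, gives $\kappa-u(y)\le C\eps$, with $C$ independent of $x$
and $\eps$. But $u(y)\le\rho(y)=\kappa/2$, a contradiction for small~$\eps$.
\end{proof}

By (i) and Proposition~\ref{pr:vertices}, the theorem applies to our surfaces:

\begin{corollary}\label{co:height}
On the upper half $D$ of a triunduloid or an unduloid, the height is $h_D$. In
particular, if the vertices of $L$ develop to points at distance $n$, then the
multigraph of $h_L$ is the upper half of the unduloid with necksize~$n$.
\end{corollary}

\begin{theorem}\label{th:inj}
The map $\Psi$ is injective.
\end{theorem}

\begin{proof}
The triple $\Psi(M)$ determines $\sigma$, and hence $h$. By
Proposition~\ref{pr:dict} it determines $M^+$, and so the labeled surface $M$, up
to an isometry of $\R^3$. Reflection in $P$ preserves $M$ and its labels, so this
isometry can be taken to preserve orientation.
\end{proof}

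\section{Surjectivity}\label{se:surj}

For a triple $T$, let $f$ be the multigraph of the least solution $h$ on $D=D(T)$.
We will show that it is half of a triunduloid. Throughout this section $T$ ranges
over a compact set $\K$ of triples, and $c$ and $C$ denote positive constants that
depend only on~$\K$.

\subsection{The curvature bound}
We use the following extension of Schoen's interior estimate for stable minimal
surfaces. It applies to multigraphs, since the positive Jacobi field $w$ makes
them strongly stable.

\begin{theorem}[\cite{rst}]\label{th:stable}
There is a universal constant $C_0$ with the following property. If the intrinsic
ball of radius $t$ about a point $x$ of a strongly stable \cmc\ surface in $\R^3$
is relatively compact, then $|A(x)|\le C_0/t$.
\end{theorem}

This bound degenerates at the mirror plane. The main step of our construction is
to improve it there.

\begin{proposition}\label{pr:curv}
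On $D(T)$ we have $w\le Ch$ and $|A|\le C$.
\end{proposition}

\begin{proof}
Fix $r_0>0$ such that the points of each $T\in\K$ are more than $4r_0$ apart.
The punctured ball of radius $r_0$ about a vertex is the universal cover $S$ of a
punctured round disk, and there $\rho$ is the polar radius $r$. The least solution
$h_S$ is invariant under the isometries of $S$, so it is a function $b(r)$
satisfying~\eqref{eq:radial}. Since $0<b\le r$, it cannot be decreasing, and so
$\beta>-1$. Then~\eqref{eq:radial} gives $1-b'\le Cr^2$ for small $r$. As $h$
restricts to a positive solution on $S$, we have $h\ge b$, and hence
\begin{equation}\label{eq:cone}
0\le\rho-h\le C\rho^3\qquad\text{where $\rho$ is small.}
\end{equation}

Let $x\in D$ and $t:=h(x)\le1$. Because $\sigma\le g$ and $h\le\rho$, the sets
$\{h\ge\eps\}$ are $g$-complete. So Theorem~\ref{th:stable} gives $|A|\le C/t$ on
the $g$-ball of radius $t/2$ about $x$. This proves the proposition unless $t$ is
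small, which we now assume. After scaling by $1/t$, this ball has bounded
curvature, and $w$ is a positive solution of $\Delta_gw+|A|^2w=0$ on it. Harnack's
inequality and the interior gradient estimate give
\begin{equation}\label{eq:harnack}
w\ge c\,w(x)\ \text{ on the $g$-ball of radius $t/4$ about $x$},\qquad
|\nabla w(x)|_g\le C\,w(x)/t .
\end{equation}

By~\eqref{eq:bounds} the number $r:=\rho(x)$ is small, and then $r\le2t$
by~\eqref{eq:cone}. Let $\gamma\colon(0,r]\to D$ be the segment from the nearest
vertex to $x$, with unit $\sigma$-speed. By~\eqref{eq:sigma} we have
$|\gamma'|_g\ge1$ and
$$1-dh(\gamma')\ \ge\ \tfrac12\big(1-dh(\gamma')^2\big)
=\tfrac12w^2|\gamma'|_g^2\ \ge\ \tfrac12w^2|\gamma'|_g .$$
The part of $\gamma$ within the ball in~\eqref{eq:harnack} has $g$-length at least
$t/4$. Integrating along $\gamma$, we find
$$Ct^3\ \ge\ r-t\ \ge\ \tfrac12\int_\gamma w^2\,ds_g\ \ge\ c\,t\,w(x)^2 .$$
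Thus $w(x)\le Ct$. Now~\eqref{eq:harnack} and~\eqref{eq:basic} give
$|A\nabla h|\le C$ at $x$, while $|\nabla h|^2=1-w^2\ge\frac12$. Since $A$ is
symmetric with trace~$2$, this bounds all of its entries.
\end{proof}

\subsection{Reflection}

\begin{proposition}\label{pr:reflect}
Reflection in the plane $\{h=0\}$ extends $f$ to a complete \cmc\ immersion $M(T)$
of a sphere with three punctures.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$, depending only on $\K$. Given $x\in D$ with
$h(x)\le\delta$, choose Euclidean coordinates $(\xi,\eta,t)$ with origin below
$f(x)$, where $t$ is the height and the $\eta$-axis points along the horizontal
part of $\nu(x)$. By Proposition~\ref{pr:curv}, $\nu$ stays close to the
$\eta$-direction within $g$-distance $10\delta$ of $x$. Since the sets
$\{h\ge\eps\}$ are complete, a neighborhood of $x$ is therefore a graph
\begin{equation}\label{eq:chart}
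\eta=G(\xi,t),\qquad |\xi|<2\delta,\quad 0<t<2\delta .
\end{equation}
Here $G$ has bounded first and second derivatives, and $0<G_t\le Ct$ because
$0<w\le Ch$. The even extension of $G$ in $t$ is thus a $C^{1,1}$ solution of the
\cmc\ equation. It is smooth, with uniform interior bounds on all derivatives.
These charts make the $g$-completion $\bar D$ of $D$ a surface with boundary, and
make its double $M(T)$ a complete smooth \cmc\ surface.

On $\{h\le\delta\}\subset\bar D$ we have $|\nabla h|\ge\frac12$, so the flow of
$\nabla h/|\nabla h|^2$ identifies this set with a union of collars
$\partial\bar D\times[0,\delta]$. Each boundary curve has $\sigma$-length zero, and
so collapses to a vertex. The punctured $\sigma$-ball of radius $\delta$ about a
vertex is connected and lies in $\{h<\delta\}$, so each vertex belongs to exactly
one collar. Hence $\{h=\delta\}$ has three components. None is closed, for $D$
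would then be the union of a compact disk and a single collar. So $\{h\ge\delta\}$
is the region of the open disk $D$ bounded by three disjoint, properly embedded
lines. It follows that $\bar D$ is a closed disk minus three boundary points.
\end{proof}

We label each end of $M(T)$ by the opposite vertex.

\subsection{The ends}
A M\"obius transformation carrying $T$ to $T'$ lifts to a conformal diffeomorphism
$D(T)\to D(T')$. So we may regard all the $D(T)$ as a single tiled disk $D$, with a
base point $o$ in the central triangle. If $T_m\to T$, the conformal factors
$\sigma_m/\sigma$ are pulled back from $\Sph^2$, and they tend to $1$ uniformly
with all derivatives. The same holds for the covers $L$.

Let $\lambda$ denote the intrinsic distance from $o$ in $M(T)$. We say that
immersions $f_m$ converge \emph{smoothly} to $f$ if each compact part of the limit
has embeddings $\iota_m$ into their domains with $f_m\circ\iota_m\to f$
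in~$C^\infty$.

\begin{lemma}\label{le:conv}
Let $T_m\to T$ in $\K$. After horizontal isometries, the following hold.
\begin{enumerate}
\item[(a)] The surfaces $M(T_m)$, based at $o$, converge smoothly to $M(T)$.
\item[(b)] If they are based instead at points $x_m$ with $\lambda(x_m)\to\infty$,
then a subsequence converges smoothly to an unduloid, whose necksize is one of the
distances in~$T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:bounds}, the functions $w_m$ are locally bounded away from zero on
$D$. So each subsequence of the $h_m$ subconverges smoothly to a solution that
satisfies~\eqref{eq:bounds}. By Theorem~\ref{th:unique} the limit is $h_{D(T)}$, and
so the whole sequence converges. The flat metrics $g_m-dh_m^2$ converge as well.
Hence $f_m\to f$ on compact subsets of $D$, once the $f_m$ are normalized at~$o$.

Parametrize the doubled collars $\{|h_m|\le\delta\}$ by the flow of
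$\nabla h_m/|\nabla h_m|^2$, starting from the curves $\{h_m=\delta\}$, which
converge on compact sets. By the estimates for the charts~\eqref{eq:chart}, all
derivatives of these parametrizations are locally bounded, uniformly in $m$. They
converge off the mirror plane, and hence also across it.

(b) After reflecting $x_m$ and moving it a distance at most $2\delta$, we may
assume that $h_m(x_m)\ge\delta$. By (a) the $x_m$ leave every compact subset of
$D$, while $\rho(x_m)$ is bounded away from zero. So a subsequence runs out
along one ray. View this ray as half of $L$, and apply deck transformations that
bring $x_m$ back to a fixed slit sphere. Then the $x_m$ subconverge in $L$, and the
shifted rays exhaust $L$. A round disk in $L$ meets at most two slit spheres, so
beyond the first slit sphere of the ray the functions $\rho$ of $D$ and $L$ agree.
As in (a), the shifted functions $h_m$ therefore converge to $h_L$, and the
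convergence of the surfaces extends across the mirror plane. The limit is an
unduloid by Corollary~\ref{co:height}.
\end{proof}

Conservation of force prevents the axes of these unduloids from turning along an
end, and this gives embeddedness.

\begin{proposition}\label{pr:ends}
The ends of $M(T)$ are embedded, and
\begin{equation}\label{eq:proper}
|f(x)-f(o)|\ge c\,\lambda(x)-C\qquad\text{for all }x\in M(T).
\end{equation}
\end{proposition}

\begin{proof}
Let $\eps>0$ be small. By Lemma~\ref{le:conv}(b) there is an $R$, independent of
$T\in\K$, such that each point of $Z:=\{\lambda>R\}$ lies in the middle of an
annulus that is $\eps$-close in $C^2$ to a piece of an unduloid of axial
length~$100$. The necksizes of these unduloids are bounded away from zero. So the
force of the annulus is nonzero and nearly parallel to the axis. The annuli at
nearby points have homologous cores, so up to sign this force is constant on each
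component of $Z$.

Work on one component. Let $a$ be the direction of its force, and put
$\ell:=\langle f,a\rangle$. On an unduloid the axial coordinate has gradient
bounded away from zero, and its level curves are circles of length less than
$2\pi$. So for small $\eps$ we have $|\nabla\ell|\ge c$, and the level curve
$\gamma_x$ of $\ell$ through any point $x$ of the component is an essential loop of
length less than~$7$, which $f$ embeds.

Suppose that $\lambda(x)>R+7$. The loop $\gamma_x$ separates the planar surface
$M(T)$, and the ball $\{\lambda\le R\}$ lies on one side of it. Move $\gamma_x$
into each side by the flow of $\pm\nabla\ell/|\nabla\ell|^2$. By completeness the
flow continues as long as the loops stay in $Z$. If it continues forever, the
loops sweep out an open and closed subset of that side, and hence all of it.

This is what happens on the side away from $o$. That side is thus an annulus
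foliated by loops which $f$ embeds in distinct parallel planes, so it is embedded.
Taking $x$ far out on each end proves the first claim.

On the side containing $o$, the loops must reach a point $z$ with $\lambda(z)=R$.
The flow line from $x$ to the last loop has length at most
$|\ell(x)-\ell(z)|/c$, so
$$\lambda(x)\le R+7+|\ell(x)-\ell(z)|/c .$$
Since $|\ell(z)-\ell(o)|\le R$, this gives~\eqref{eq:proper}.
\end{proof}

\begin{theorem}\label{th:surj}
For every triple $T$, the surface $M(T)$ is a triunduloid with $\Psi(M(T))=T$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:ends} the immersion is proper and has embedded ends. Put
$$W':=\{(x,t)\in\bar D\times\R:\ |t|\le h(x)\},\qquad
F(x,t):=f(x)+\big(t-h(x)\big)\qk .$$
Since $\bar D$ is a closed disk minus three boundary points, and $h$ vanishes
exactly on its boundary, $W'$ is a closed ball minus three boundary points. The map
$F$ is proper because $f$ is proper and $h\le1$. Over $D$ it is an immersion
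because $w>0$. Near a mirror curve it maps $W'$ homeomorphically onto the side
$\{\eta\ge G\}$ of the extended chart~\eqref{eq:chart}, because $G_t>0$ for $t>0$.
So $F$ is an immersion for the smooth structure it induces. Its boundary is
$M(T)$, with $\nu$ pointing inward. Thus $M(T)$ is a triunduloid.

By Lemma~\ref{le:plane} its mirror plane is $\{h=0\}$, and by construction its
upper half carries the metric of $D(T)$.
\end{proof}

\section{Continuity}\label{se:cont}

We now know that $\Psi$ is a bijection, with inverse $T\mapsto M(T)$.

\begin{theorem}\label{th:homeo}
The map $\Psi\colon\M\to\T$ is a homeomorphism.
\end{theorem}

\begin{proof}
Suppose that $T_m\to T$. By Lemma~\ref{le:conv}(a), $M(T_m)\to M(T)$ smoothly.
By~\eqref{eq:proper}, the points of $M(T_m)$ in a fixed ball of $\R^3$ are at
bounded intrinsic distance from $o$. So the surfaces converge in Hausdorff distance
on compact sets. The axis directions converge because the forces do. Thus
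$\Psi^{-1}$ is continuous.

Conversely, suppose that triunduloids $M_m$ converge to $M$ in Hausdorff distance
on compact sets. We ignore the labels until the last step. It suffices to prove
that $\Psi(M_m)\to T:=\Psi(M)$ along a subsequence.

The bounds~\eqref{eq:bounds} hold on each $M_m^+$, by Corollary~\ref{co:height}. In
particular, $M_m$ lies within distance $1$ of its mirror plane. These planes
subconverge, and by Lemma~\ref{le:plane} the limit is the mirror plane of $M$.
After small motions we may assume that all of them are $\{h=0\}$. Since $w\ge h$,
each point of height at least $\eps$ on $M_m$ or $M$ is then the center of a graph
of slope at most $2/\eps$ over a horizontal disk of radius $\eps^2/4$. These
graphs obey uniform interior estimates.

The ends of $M$ are embedded and have different directions, so some point
$x\in M^+$ has only one sheet of $M$ passing through it. Choose points of $M_m^+$
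that converge to it in $\R^3$. Any limit of the graphs about these points is
contained in $M$, so near its center it is the sheet at $x$. Since \cmc\ graphs are
real analytic, the convergence propagates along chains of overlapping graphs. As
$M^+$ is simply connected, we obtain maps $j_m$ from an exhaustion of $M^+$ to
$M_m^+$ such that $f_m\circ j_m\to f$ in $C^\infty$ on compact sets. Hence
$j_m^*\sigma_m\to\sigma$, and we can choose developing maps with
$\phi_m\circ j_m\to\phi$.

If $z\in M^+$ is close to the vertex $v_i$, then $j_m(z)$ has small height for
large $m$. Since $1-\cos\rho\le h$, it is close to a vertex of $M_m^+$. So each of
the three distinct points $p_i$ of $T$ is a limit of developed vertices of the
$M_m^+$. After passing to a subsequence and relabeling the $M_m$ by a fixed
permutation, we have $p_i^m\to p_i$ for each $i$. The circles through these triples
then converge too. So $j_m$ eventually maps any compact connected subset of the
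open central triangle of $M^+$ into a single tile of $M^+_m$. This tile meets the
punctured balls of a small fixed radius about all three vertices, and so it is the
central triangle. It develops to the left of $(p^m_1,p^m_2,p^m_3)$, because this
holds in the limit. Therefore $\Psi(M_m)\to T$ for the new labels.

By Lemma~\ref{le:conv}(a), the relabeled surfaces converge smoothly to $M$ after
horizontal isometries. These isometries tend to the identity, since
$f_m\circ j_m\to f$ and $j_m$ tends to the identity of $D$ near $o$. So the axis
directions converge for the new labels. If they also converge for the original
labels, the permutation is trivial, because the three directions of $M$ are
distinct. Thus $\Psi$ is continuous.
\end{proof}

Theorem~\ref{th:homeo} and Proposition~\ref{pr:vertices} together give the Main
Theorem.

\begin{thebibliography}{99}

\bibitem{bs} R.~Bartnik and L.~Simon,
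\emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature},
Comm. Math. Phys. \textbf{87} (1982), 131--152.

\bibitem{cr} C.~Cos\'{\i}n and A.~Ros,
\emph{A Plateau problem at infinity for properly immersed minimal surfaces with
finite total curvature}, Indiana Univ. Math. J. \textbf{50} (2001), 847--879.

\bibitem{ger} C.~Gerhardt,
\emph{$H$-surfaces in Lorentzian manifolds},
Comm. Math. Phys. \textbf{89} (1983), 523--553.

\bibitem{gt} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, 1983.

\bibitem{gkkrs} K.~Gro\ss e-Brauckmann, N.~J.~Korevaar, R.~B.~Kusner, J.~Ratzkin
and J.~M.~Sullivan, \emph{Coplanar $k$-unduloids are nondegenerate},
Int. Math. Res. Not. (2009), 3391--3416; arXiv:0712.1865.

\bibitem{gks} K.~Gro\ss e-Brauckmann, R.~B.~Kusner and J.~M.~Sullivan,
\emph{Triunduloids: embedded constant mean curvature surfaces with three ends and
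genus zero}, J. Reine Angew. Math. \textbf{564} (2003), 35--61;
arXiv:math/0102183.

\bibitem{gks2} K.~Gro\ss e-Brauckmann, R.~B.~Kusner and J.~M.~Sullivan,
\emph{Coplanar constant mean curvature surfaces},
Comm. Anal. Geom. \textbf{15} (2007), 985--1023; arXiv:math/0509210.

\bibitem{kk} N.~Korevaar and R.~Kusner,
\emph{The global structure of constant mean curvature surfaces},
Invent. Math. \textbf{114} (1993), 311--332.

\bibitem{kks} N.~Korevaar, R.~Kusner and B.~Solomon,
\emph{The structure of complete embedded surfaces with constant mean curvature},
J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem{kmp} R.~Kusner, R.~Mazzeo and D.~Pollack,
\emph{The moduli space of complete embedded constant mean curvature surfaces},
Geom. Funct. Anal. \textbf{6} (1996), 120--137.

\bibitem{law} H.~B.~Lawson, Jr.,
\emph{Complete minimal surfaces in $S^3$},
Ann. of Math. \textbf{92} (1970), 335--374.

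\bibitem{lee} H.~Lee,
\emph{Extensions of the duality between minimal surfaces and maximal surfaces},
Geom. Dedicata \textbf{151} (2011), 373--386.

\bibitem{lm} H.~Lee and J.~M.~Manzano,
\emph{Generalized Calabi correspondence and complete spacelike surfaces},
arXiv:1301.7241.

\bibitem{maz} L.~Mazet,
\emph{The Dirichlet problem for minimal surfaces equation and Plateau problem at
infinity}, arXiv:math/0303199.

\bibitem{mp} R.~Mazzeo and F.~Pacard,
\emph{Constant mean curvature surfaces with Delaunay ends},
Comm. Anal. Geom. \textbf{9} (2001), 169--237.

\bibitem{mee} W.~H.~Meeks III,
\emph{The topology and geometry of embedded surfaces of constant mean curvature},
J. Differential Geom. \textbf{27} (1988), 539--552.

\bibitem{mr} S.~Montiel and A.~Ros,
\emph{Schr\"odinger operators associated to a holomorphic map},
Lecture Notes in Math. \textbf{1481}, Springer, 1991, 147--174.

\bibitem{nev} R.~Nevanlinna,
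\emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten},
Acta Math. \textbf{58} (1932), 295--373.

\bibitem{rst} H.~Rosenberg, R.~Souam and E.~Toubiana,
\emph{General curvature estimates for stable $H$-surfaces in $3$-manifolds and
applications}, J. Differential Geom. \textbf{84} (2010), 623--648;
arXiv:0902.3572.

\bibitem{ser} J.~Serrin,
\emph{On surfaces of constant mean curvature which span a given space curve},
Math. Z. \textbf{112} (1969), 77--88.

\end{thebibliography}

\end{document}
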